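# Wilson ratio of attractive Fermi gases in one dimension at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature Wilson ratio $R_W$ of the one-dimensional attractive Fermi gas for every interaction strength. One asymptotically exact formula covers the two-component Tomonaga-Luttinger liquid (TLL) and both quantum critical regions. In the TLL we prove $R_W<1$. With the standard formula for the spin stiffness this improves to the optimal bound $R_W<1-P^2$, where $P$ is the polarization. Near each critical field $R_W$ has a peak, whose shape and height we find exactly. The higher peak falls monotonically from $2\pi^2/3$ at weak coupling to $1.263$ at strong coupling. These heights correct the onset values reported earlier.

---

The Wilson ratio [1] compares the susceptibility $\chi$ with the specific heat $c_v$. In units $k_B=g\mu_B=1$ it is

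$$R_W=\frac{4\pi^2}{3}\,\frac{T\chi}{c_v}.\tag{1}$$

For a degenerate ideal Fermi gas in one dimension it equals $1-P^2$.

Guan *et al.* [2] studied $R_W$ in the attractive $\delta$-function Fermi gas [3]. They expressed it through the stiffnesses and velocities of pairs (b) and unpaired fermions (u), which they evaluated to second order in the inverse coupling. At coupling $|\gamma|=10$ they observed $R_W<1$ in the polarized phase. They also found an anomalous enhancement at the two critical fields, with onset values $4K^b$ and $K^u$ given by TLL parameters.

Their additivity rules were later extended to SU($w$) gases and the Hubbard chain [4], and a recent TLL theory treats weak and strong binding separately [5]. At $T=0$, response functions can be written in terms of dressed charges at any coupling [6,7]. That representation gives no bound by itself, and it does not describe the thermal critical regions. There the constraint of fixed density keeps $\chi$ finite [8] and produces logarithms of $T$, which Vekua obtained in a free-fermion description [9].

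Our first result holds at every coupling, throughout the TLL and both critical regions:

$$R_W\simeq\frac{4\pi^2}{3}\,\frac{T\Delta^2}{(\xi_b^2/\kappa_u+\xi_u^2/\kappa_b)(c_u+c_b)}.\tag{2}$$

Here $\xi_{u,b}$ and $\Delta$ are ground-state dressed charges, and $\kappa_{u,b}$ and $c_{u,b}$ are the compressibilities and specific heats of two ideal Fermi gases. Second, the TLL value of (2) lies strictly below the ideal-gas value $1-P^2$. Third, the two critical peaks have heights

$$R_1=\frac1{(\lambda+\zeta)^2},\qquad R_2=\frac{4}{(\lambda+\eta)^2},\qquad \lambda=\frac{\sqrt{3/2}}{\pi},\qquad \eta=2-\frac2\pi\arctan\frac{2\pi}{|\gamma|},\tag{3}$$

where $\zeta$ is the value of $\xi_u/\xi_b$ at $P=0$.

As in Ref. [2], we take the thermodynamic Bethe ansatz (TBA) equations as given. The improvement from $R_W<1$ to $R_W<1-P^2$ uses one further published formula, which we state where it is needed.

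***The Model.–*** With $\hbar=2m=1$, the Hamiltonian is

$$\mathcal H=-\sum_i\partial_{x_i}^2+2c\sum_{i,j}\delta(x_{i\uparrow}-x_{j\downarrow})-\frac H2(N_\uparrow-N_\downarrow).$$

We choose the unit of length so that $c=-2$. At density $n$ the coupling is then $\gamma=-2/n$. Put $n_u=nP$ and $n_b=n(1-P)/2$. We take $\chi=\frac12\partial n_u/\partial H$ at fixed $n$, and $c_v$ at fixed $n$ and $P$.

Let $K_\ell$ denote convolution with $\ell/[\pi(\ell^2+k^2)]$, and let $f_\alpha=T\ln(1+e^{-\epsilon_\alpha/T})$ for $\alpha=u,b$. The TBA equations [10] and the pressure are

$$\begin{pmatrix}\epsilon_u\\ \epsilon_b\end{pmatrix}=\begin{pmatrix}k^2-\mu-H/2-\Sigma\\ 2(k^2-\mu-1)\end{pmatrix}+\mathbb Kf,\qquad \mathbb K=\begin{pmatrix}0&K_1\\K_1&K_2\end{pmatrix},\qquad p=\int\frac{dk}{2\pi}(f_u+2f_b).\tag{4}$$

The term $\Sigma$ comes from spin strings and is defined in Supplement B.

For the fillings $\vartheta=1/(1+e^{\epsilon/T})$, put $\bar\vartheta=1-\vartheta$. The dressing $h=g^{\rm dr}$ of a pair of functions $g=(g_u,g_b)$ is the solution of

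$$h=g-\mathbb K\vartheta h.\tag{5}$$

The dressed particle number is $\xi=(1,2)^{\rm dr}$ and the dressed spin is $\sigma=(1,0)^{\rm dr}$. We write $\tau=-\sigma_b$.

In the ground state, $\vartheta_\alpha$ is the indicator of $[-Q_\alpha,Q_\alpha]$, with $2\pi n_\alpha=\int\vartheta_\alpha\xi_\alpha\,dk$ and $\epsilon'=(2k,4k)^{\rm dr}$. In algebraic formulas, a dressed function without an argument means its value at the Fermi point $Q_\alpha$. We define

$$v_\alpha=\epsilon'_\alpha/\xi_\alpha,\qquad v=v_u/v_b,\qquad \Delta=\tfrac12(\sigma_u\xi_b+\tau\xi_u).$$

Supplement A shows that

$$0<\xi_u\le1\le\xi_b\le2,\qquad 0\le\tau<1,\qquad 1\le\sigma_u\le2-\xi_u.\tag{6}$$

To each branch we assign the ideal Fermi gas with density $n_\alpha$ and Fermi velocity $v_\alpha$. With $F_j=-\mathrm{Li}_j(-z_\alpha)$, its fugacity $z_\alpha$, compressibility and specific heat are given by

$$F_{1/2}^2=\frac{2n_\alpha v_\alpha}{T},\qquad \kappa_\alpha=\frac{n_\alpha F_{-1/2}}{TF_{1/2}},\qquad c_\alpha=\frac{n_\alpha}4\left(\frac{3F_{3/2}}{F_{1/2}}-\frac{F_{1/2}}{F_{-1/2}}\right).\tag{7}$$

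**Theorem 1.** *Fix $\gamma<0$. As $T\to0$, uniformly for $T^2\le P\le1-T^2$,*

$$\frac1\chi=\frac1{\Delta^2}\left(\frac{\xi_b^2}{\kappa_u}+\frac{\xi_u^2}{\kappa_b}\right)[1+o(1)],\qquad c_v=(c_u+c_b)[1+o(1)].\tag{8}$$

This gives (2). The next two sections prove the two halves of (8).

***Susceptibility.–*** The effect of $\Sigma$ is exponentially small (Supplement B), so we drop it. For $i,j\in\{\mu,H,T\}$, differentiating (4) twice gives

$$(1+\vartheta\mathbb K)\,\partial_i\partial_jf=\vartheta\bar\vartheta\,h_ih_j/T,\qquad h_\mu=\xi,\quad h_H=\sigma/2,\quad h_T=\epsilon/T-\partial_T\epsilon.$$

Pairing this with $\xi$ gives the covariance formula known from generalized hydrodynamics [11]:

$$\partial_i\partial_jp=\sum_\alpha\int h_{i\alpha}h_{j\alpha}\,dw_\alpha,\qquad dw_\alpha=\frac{\xi_\alpha\vartheta_\alpha\bar\vartheta_\alpha}{2\pi T}\,dk.$$

Holding a density fixed amounts to taking a Schur complement of this Gram matrix. In the norm defined by $w$,

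$$4\chi=\min_a\|\sigma-a\xi\|^2,\qquad c_v/T=\min_{a,b}\|h_T-a\xi-b\sigma\|^2.\tag{9}$$

Supplement B proves the following facts uniformly in the range of Theorem 1. Means and variances refer to the normalized measure $w_\alpha$.

1. The total weight of $w_\alpha$ is $\kappa_\alpha[1+o(1)]$, and $\max\kappa_\alpha/\min\kappa_\alpha=O(1/T)$.
2. The mean of $\epsilon_\alpha/T$ is $O(|\ln T|)$. Its variance is $[1+o(1)]\,c_\alpha/(T\kappa_\alpha)$, which stays between two positive constants.
3. The functions $\xi$, $\sigma$ and $\partial_T\epsilon$ are bounded and have standard deviations $O(T)$. The means of $\xi$ and $\sigma$ differ by $o(1)$ from their ground-state Fermi-point values.

Replace $\xi$ and $\sigma$ by their means in the first formula of (9). The minimum becomes

$$\frac{4\Delta^2\kappa_u\kappa_b}{\kappa_u\xi_u^2+\kappa_b\xi_b^2}\,[1+o(1)].$$

It is of order $\min\kappa_\alpha$ and is attained at bounded $a$. The omitted variances are nonnegative, and at this $a$ they contribute $O(T^2\max\kappa_\alpha)$. By fact 1 this is a relative error $O(T)$, which proves the first half of (8).

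***Specific heat.–*** On each branch, split the second norm in (9) into a squared mean and a variance. Since $\Delta\ge\frac12$, we can cancel both means with $a,b=O(|\ln T|)$. Facts 2 and 3 then give $c_v\le(c_u+c_b)[1+o(1)]$.

At the true minimizer, this upper bound and fact 1 force both means to be $O(T^{-1/2})$. Hence $a,b=O(T^{-1/2})$, and the variance on each branch differs from that of $\epsilon_\alpha/T$ by $O(T^{1/2})$. This gives the matching lower bound and completes the proof of Theorem 1. ∎

***Wilson ratio.–*** At fixed $0<P<1$ both gases in (7) become degenerate, so $\kappa_\alpha\to1/(\pi v_\alpha)$ and $c_\alpha/T\to\pi/(3v_\alpha)$. Equation (2) tends to

$$R_W^0=\frac{4\Delta^2}{(\xi_b^2v_u+\xi_u^2v_b)(1/v_u+1/v_b)}.\tag{10}$$

This is the formula of Ref. [2] in the dressed-charge form of Ref. [6]. To bound it we use two inequalities, proved in Supplement D for all $Q_u,Q_b>0$:

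$$\sigma_u^2+\tau^2\le1+t,\qquad v>t,\qquad\text{where } t=\frac2\pi\arctan Q_u.\tag{11}$$

We also use the Galilean sum rules (Supplement C; see Ref. [7] for the repulsive gas):

$$v_u\xi_u^2+v_b\xi_b^2=2\pi n,\qquad v_u\xi_u\sigma_u-v_b\xi_b\tau=2\pi nP.\tag{12}$$

The additional input is the finite-size spectrum of the Bethe equations [12] with twisted boundary conditions [13]. Small opposite twists $e^{\pm i\phi}$ of the two spin species on a ring of length $L$ raise the ground-state energy by $\phi^2(v_u\sigma_u^2+v_b\tau^2)/(2\pi L)$, to leading order in $1/L$. A real untwisted ground state multiplied by $e^{i\phi(\sum x_\uparrow-\sum x_\downarrow)/L}$ is a trial state with excess energy $n\phi^2/L$. Therefore

$$v_u\sigma_u^2+v_b\tau^2\le2\pi n.\tag{13}$$

**Theorem 2.** *For every $\gamma<0$ and $0<P<1$ one has $R_W^0<1$. With (13), $R_W^0<1-P^2$. Both bounds are optimal, since $R_W^0\to1-P^2$ as $\gamma\to0^-$.*

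*Proof.* Put

$$A=v\xi_u^2+\xi_b^2,\qquad B=\xi_u^2+v\xi_b^2,\qquad D=v\sigma_u^2+\tau^2.$$

Then $R_W^0=4\Delta^2v/[B(1+v)]$. The Cauchy–Schwarz inequality gives $4\Delta^2v\le B(\sigma_u^2+v\tau^2)$, so

$$R_W^0\le\frac{\sigma_u^2+v\tau^2}{1+v}.$$

For $v\le1$ the numerator is at most $1+t<1+v$, by (11). For $v>1$ it is at most $1+t+(v-1)\tau^2<1+v$. Hence $R_W^0<1$.

Next, (12) and Lagrange's identity give $4\Delta^2v=AD-P^2A^2$, while (13) says $D\le A$. Thus $4\Delta^2v\le(1-P^2)AD$, and it remains to prove $AD<B(1+v)$.

Suppose $v\le1$. The second sum rule gives $\xi_b\tau\le v\xi_u\sigma_u$. Using this and $v(2-v)\le1$,

$$\begin{aligned}AD&=v\xi_b^2(\sigma_u^2+\tau^2)+(1-v)\xi_b^2\tau^2+v\xi_u^2(v\sigma_u^2+\tau^2)\\&\le v(\xi_b^2+\xi_u^2)(\sigma_u^2+\tau^2)<B(1+v).\end{aligned}$$

Suppose $v>1$. Then $B-A=(v-1)(\xi_b^2-\xi_u^2)\ge0$, so we may assume $D\ge1+v$. With $N=\xi_u^2+\xi_b^2$ we have $1+v\le D\le A\le(1+v)N/2$, and hence $N\ge2$. From $\xi_u\le2-\sigma_u$ and $1\le\sigma_u<\sqrt2$ we obtain

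$$\sigma_u^2-1\le2(1-\xi_u^2)\le2(\xi_b^2-\xi_u^2)/N.$$

By (11), $D-1-v<(v-1)(\sigma_u^2-1)$. Combining these bounds gives $A(D-1-v)<(1+v)(B-A)$, which is the claim.

Finally let $n\to\infty$ at fixed $P$. Integrating the first equation of (A1) below for $h=\xi$ gives $2\pi n_u\le4\max(Q_u-Q_b,0)+\text{const}$, so $Q_u-Q_b\to\infty$. The first row of (5) and the second equation of (A1) then give $\xi_u,\xi_b,\sigma_u,\tau\to1$. By (12), $v\to(1+P)/(1-P)$, and $R_W^0\to4v/(1+v)^2=1-P^2$. ∎

The enhancement occurs where one branch is a classical gas, with density of order $T$.

**Theorem 3.** *Let $T\to0$ with $Y=\pi v_bn_u/T$ fixed (lower critical field), or with $Y=\pi v_un_b/T$ fixed (upper critical field). Then, respectively,*

$$R_W\to\frac{1}{(\zeta^2+1/Y)(1+\lambda^2Y)},\qquad R_W\to\frac{4}{(\eta^2+1/Y)(1+\lambda^2Y)}.\tag{14}$$

*These functions peak at $Y=1/(\lambda\zeta)$ and $Y=1/(\lambda\eta)$, with the heights (3). As $|\gamma|$ grows from $0$ to $\infty$, $R_1$ decreases strictly from $2\pi^2/3$ to $(\lambda+\frac12)^{-2}\approx1.263$, and $R_2$ decreases from about $2.07$ to $0.70$. At every coupling, the maximum of $R_W$ over $T^2\le P\le1-T^2$ tends to $R_1$.*

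*Proof.* For the dilute branch, (7) gives $\kappa_\alpha\simeq n_\alpha/T$ and $c_\alpha\simeq n_\alpha/2$. The other branch is degenerate.

At $P=0$ we have $\sigma_u=1$ and $\tau=0$, so $\Delta=\xi_b/2$. At $P=1$ we have $Q_u=\pi n$, $\xi_u=\sigma_u=1$, $\xi_b=\eta$ and $\tau=2-\eta$, so $\Delta=1$. Substituting in (2) gives (14), whose maxima are elementary. Supplement E shows that $\zeta$ increases strictly from $0$ to $\frac12$ with $|\gamma|$, and that $R_1>R_2$.

Now take any sequence with $T\to0$ along which $P$ converges. If the limit lies in $(0,1)$, then $R_W\to R_W^0<1<R_1$. Otherwise, pass to a subsequence along which $Y$ converges in $[0,\infty]$. For finite limits, (14) applies. If $Y\to\infty$, then $c_v/T\to\infty$ while $\chi$ stays bounded, so $R_W\to0$. ∎

Setting $\lambda=0$ in (3) amounts to omitting the specific heat of the dilute branch. Since

$$\zeta=\frac{1-2/|\gamma|}{2-1/|\gamma|}+O(|\gamma|^{-3}),$$

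the resulting values $\zeta^{-2}$ and $4/\eta^2$ reproduce the onset values $4K^b$ and $K^u$ of Ref. [2] through second order. Theorem 3 shows that these values are not reached. The susceptibility approaches its onset value only for large $Y$, and there the dilute branch dominates $c_v$.

At $|\gamma|=10$ the peak heights are about $1.5$ and $0.97$, in place of the reported $5.53$ and $1.52$. Defining $c_v$ at fixed $H$ does not restore them, because it removes the parameter $b$ from (9) and can only lower $R_W$.

Both spin populations are conserved in experiments on one-dimensional $^6$Li gases [14], so the ensemble used here is the natural one. The height $R_2$ is an elementary function of $\gamma$ and offers a test without adjustable parameters. Our limits are taken at fixed coupling, so at weak attraction they require temperatures well below the spin gap.

---

## Supplementary material

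### A. Positivity of the dressing

The Fourier symbol of $1+\mathbb K$ has determinant $1$ and trace at most $3$. Hence $1+\vartheta^{1/2}\mathbb K\vartheta^{1/2}\ge\frac13$ on $L^2$, and (5) has a unique solution. The function $h-g$ and each of its derivatives are bounded by a constant times $\|\vartheta^{1/2}g\|_2$, and they depend continuously on $\vartheta$.

Let $s(k)=1/[4\cosh(\pi k/2)]$ and $\mathcal R=sK_1$. Both kernels have integral $\frac12$. Using $K_2=K_1^2$ and $s(1+K_2)=K_1$, we rewrite (5) as

$$h_u=(g_u-sg_b)+s\bar\vartheta_bh_b+\mathcal R\vartheta_uh_u,\qquad h_b=(g_b-K_1g_u)+K_1\bar\vartheta_uh_u.\tag{A1}$$

Such rewritings are due to Takahashi [10], and Lieb and Wu used similar positivity arguments for the Hubbard chain [15].

Eliminating $h_b$ leaves the kernel $\mathcal R\vartheta_u+s\bar\vartheta_bK_1\bar\vartheta_u$, which lies between $0$ and $\mathcal R$. The Neumann series therefore converges, and nonnegative sources (the terms in parentheses) give nonnegative solutions.

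The same holds for odd functions restricted to $k>0$. Each kernel $K$ is even and decreasing in $|k|$, so $K(k-q)-K(k+q)\ge0$ for $k,q>0$. These odd kernels give $K_1k=k$ and $\mathcal Rk=k/2$, so the series converges in the norm $\sup|h(k)|/k$.

The sources for $\xi$ and $\epsilon'$ are $(0,1)$ and $(0,2k)$. With (5) we obtain, for $k>0$,

$$s\bar\vartheta_b1\le\xi_u\le1\le\xi_b\le2,\qquad 2s\bar\vartheta_bk\le\epsilon_u'\le2k\le\epsilon_b'\le4k.\tag{A2}$$

Define the resolvent by $G=\mathbb K-\mathbb K\vartheta G$. It is symmetric, and $h=g-G\vartheta g$. Put $G^\pm(k,q)=G(k,q)\pm G(k,-q)$.

The column $G_{\cdot b}(\cdot,q)$ has sources $(s(\cdot-q),0)$. Hence $G_{ub}$, $G_{bu}$ and $G_{bb}$ are nonnegative, and so are their odd parts $G^-$ at positive arguments. Also $G_{uu}=-K_1\vartheta_bG_{bu}$ and $G_{bu}=K_1+K_1\bar\vartheta_uG_{uu}$. It follows that

$$0\le G_{bu}\le K_1,\qquad 0\le-G_{uu}\le K_2,\qquad 0\le G_{bb}\le K_2.\tag{A3}$$

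In the ground state this gives $\sigma_u\ge1$ and $0\le\tau<1$ for all $k$. Moreover $\sigma_u-1=K_1\vartheta_b\tau\le K_1\vartheta_b\xi_b=1-\xi_u$. This proves (6).

### B. Low temperatures

The string term is $\Sigma=\sum_{\ell\ge1}K_\ell\phi_\ell$, where [10]

$$\phi_\ell=T\ln(1+e^{-e_\ell/T}),\qquad e_\ell=\ell H+K_\ell f_u+\sum_mT_{\ell m}\phi_m.$$

The kernels $T_{\ell m}$ are nonnegative, with integral at most $2\min(\ell,m)$. Thus $e_\ell\ge\ell H$.

For $H$ bounded away from zero, these equations are a contraction in the norm $\sum_\ell\ell\|\phi_\ell\|_\infty$. Then $\Sigma$ is a smooth function of $(f_u,H,T)$, and it is exponentially small in $1/T$ together with its derivatives.

Let $\mu$ and $H$ also be bounded. Since $\mathbb Kf\ge0$, the fillings have uniform Gaussian tails, and the linearization of (4) has a uniformly bounded inverse by Supplement A. Multiply $\Sigma$ by a parameter running from $1$ to $0$. The implicit function theorem shows that dropping $\Sigma$ changes $p$ and its first two derivatives by exponentially small amounts.

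We check that these conditions on $\mu$ and $H$ hold in Theorem 1. The potential $\mu+H/2$ is bounded above, being a slope of the convex, locally bounded free energy density. Applying $s$ to the second row of (4) gives

$$\epsilon_u=-H/2+s(\epsilon_b+f_b)-\mathcal Rf_u-\Sigma.$$

Since $\epsilon_b+f_b\ge\max(2(k^2-\mu-1),0)$, the second term exceeds a constant $H_0>0$. Also $\mathcal Rf_u\le\frac12\max(0,-\inf\epsilon_u)+T$. At $H=H_0$ we therefore have $\inf\epsilon_u\ge H_0/2-o(1)$, and $P$ is exponentially small.

By convexity $P$ increases with $H$ at fixed $n$, so $P\ge T^2$ implies $H>H_0$. Similarly, $1-P\ge T^2$ implies $\mu>-2$, since otherwise $n_b$ is exponentially small. Hence $\mu$ and $H$ are bounded.

We now prove facts 1–3. On each branch introduce the momentum $y=\int_0^k\xi_\alpha$ and write $\epsilon_\alpha=E_\alpha(y^2)$. Then

$$n_\alpha=\int\vartheta_\alpha\frac{dy}{2\pi},\qquad dw_\alpha=\frac{\vartheta_\alpha\bar\vartheta_\alpha}{T}\frac{dy}{2\pi}.$$

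By (A2), $E'_\alpha=\epsilon'_\alpha/(2y\xi_\alpha)$ lies between two positive constants. It is also equicontinuous.

To prove uniformity it suffices to consider sequences with $T\to0$ along which $\epsilon$ converges and $L_\alpha=-\epsilon_\alpha(0)/T$ has a limit in $[-\infty,\infty]$. Because $\epsilon_\alpha$ increases with $|k|$, the fillings converge to indicators of intervals. The dressed functions converge, with their derivatives, to the corresponding ground-state functions. The Fermi points depend continuously on the densities (Supplement C). Hence the ground-state data at the actual densities have the same limits, and $E'_\alpha(\pi^2n_\alpha^2)\sim v_\alpha/(2\pi n_\alpha)$.

There are two cases.

- Suppose $L_\alpha\to+\infty$. Then $E_\alpha(y_0^2)=0$ at some $y_0\gg\sqrt T$. Using $\epsilon_\alpha/T$ as the integration variable gives $n_\alpha\sim y_0/\pi$, total weight $\sim1/[2\pi y_0E'_\alpha(y_0^2)]$, and variance $\to\pi^2/3$.
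- Otherwise put $y=\sqrt T\tilde y$. Then $\epsilon_\alpha/T+L_\alpha\to E_\alpha'(0)\tilde y^2$, with Gaussian domination. If $L_\alpha\to-\infty$, first divide the integrals by $e^{L_\alpha}$.

In both cases the weight and variance are asymptotically those of the ideal gas with density $n_\alpha$ and dispersion $v_\alpha y^2/(2\pi n_\alpha)$. This is the gas (7). Its variance equals $c_\alpha/(T\kappa_\alpha)$ and has the positive limits $\frac12$ and $\pi^2/3$ in the classical and degenerate regimes.

Since $n_\alpha\ge nT^2/2$, we have $L_\alpha\ge-O(|\ln T|)$, and $\kappa_\alpha$ lies between constant multiples of $T$ and $T^{-1/2}$. At least one branch has density of order one, and for it $\kappa_\alpha$ is of order one. This gives facts 1 and 2.

Finally, $\xi$, $\sigma$ and $\partial_T\epsilon=[-\mathbb K(\vartheta\ln\vartheta+\bar\vartheta\ln\bar\vartheta)]^{\rm dr}$ are even and bounded, with bounded second derivatives. As $\epsilon'_\alpha\ge{\rm const}\cdot k$, they are Lipschitz functions of $\epsilon_\alpha$. Fact 3 now follows from fact 2.

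### C. Identities at the Fermi points

From now on $T=0$, and $\partial_\beta=\partial/\partial Q_\beta$. For $h=g^{\rm dr}$ of parity $\pm$, differentiation of (5) gives the standard relations

$$\partial_\beta h(k)=-G^\pm_{\cdot\beta}(k,Q_\beta)h_\beta,\qquad h'(k)=(g')^{\rm dr}(k)+\sum_\beta G^\mp_{\cdot\beta}(k,Q_\beta)h_\beta.\tag{C1}$$

By the first relation, the Jacobian $\partial_\beta n_\alpha$ has diagonal entries $\xi_u\sigma_u/\pi$ and $\xi_b(\xi_b+\tau)/2\pi$, and determinant $\xi_u\xi_b\Delta/\pi^2$. All three are positive. A map of a rectangle whose Jacobian has positive principal minors is injective [16]. By (A2), $Q_b\le\pi n_b$ and $Q_u\le Q_b+4\pi n_u$. The Fermi points therefore depend continuously on the densities, including at $P=0$ and $P=1$.

Apply the second relation to $\epsilon'$, multiply by a constant $g$, and integrate over the Fermi seas. This gives

$$\sum_\beta(g^{\rm dr})_\beta\,\epsilon'_\beta=2\pi\sum_\beta g_\beta n_\beta.$$

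The choices $g=(1,2)$ and $g=(1,0)$ are (12).

Put $r^\pm=G^\pm_{ub}(Q_u,Q_b)$, $x=-G_{uu}(Q_u,-Q_u)$ and $z=G_{bb}(Q_b,-Q_b)$. By (C1), the Fermi-point values satisfy

$$\begin{aligned}
\partial_u\xi_u&=2x\xi_u+r^-\xi_b,&\partial_b\xi_u&=-r^+\xi_b,\\
\partial_u\xi_b&=-r^+\xi_u,&\partial_b\xi_b&=-2z\xi_b+r^-\xi_u,\\
\partial_u\epsilon_u'&=2\xi_u-2x\epsilon_u'+r^+\epsilon_b',&\partial_b\epsilon_u'&=-r^-\epsilon_b',\\
\partial_u\epsilon_b'&=-r^-\epsilon_u',&\partial_b\epsilon_b'&=2\xi_b+2z\epsilon_b'+r^+\epsilon_u'.
\end{aligned}\tag{C2}$$

With $\Lambda=\xi_b/\xi_u-v\xi_u/\xi_b$, these give

$$\partial_uv=\frac2{v_b}-4xv+\Lambda(r^+-vr^-),\qquad \partial_bv=\Lambda(vr^+-r^-)-v\left(\frac2{v_b}+4z\right).\tag{C3}$$

We also need the following estimate:

$$r^+(\xi_b+\xi_u^2)\ge\xi_u\quad\text{if }Q_b\ge Q_u,\qquad r^+\xi_b\ge\xi_u\quad\text{if }Q_u=0.\tag{C4}$$

To prove it, solve the first equation of (A1) by the Neumann series of $\mathcal R\vartheta_u$. This gives

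$$\xi_u=\int_{Q_b}^\infty\omega(q)\xi_b(q)\,dq,\qquad r^+=\omega(Q_b)+\int_{Q_b}^\infty\omega(q)G^+_{bb}(q,Q_b)\,dq.$$

Here $\omega(q)$ is a positive superposition of the functions $s(q-k)$ with $|k|\le Q_u$.

For $a,u\ge0$ we have $s(a+u)\le s(a)/\cosh(\pi u/2)$, and hence $\int_a^\infty s\le s(a)$. So for $q\ge Q_b$, $\omega$ is decreasing and $\int_q^\infty\omega\le\omega(q)$. By (C1),

$$\xi_b'(q)=G^-_{bb}(q,Q_b)\xi_b+G^-_{bu}(q,Q_u)\xi_u\ge0.$$

Integrating by parts,

$$\xi_u\le\xi_b\,\omega(Q_b)+\int_{Q_b}^\infty\omega\,\xi_b'\,dq\le r^+\left[\xi_b+\xi_u\int_{Q_b}^\infty G^-_{bu}(q,Q_u)\,dq\right].$$

The last integral vanishes when $Q_u=0$. In general it is at most $(G_{ub}\bar\vartheta_b1)(Q_u)$. This equals $\xi_u$, because both $(\xi_u,\xi_b-1)$ and $G_{\cdot b}\bar\vartheta_b1$ solve (A1) with sources $(s\bar\vartheta_b1,0)$. This proves (C4).

### D. Proof of the inequalities (11)

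For the first inequality put $\psi(k)=\sigma_u(k)-1\ge0$. From (A1) and $\psi=K_1\vartheta_b\tau$,

$$\tau=K_1\vartheta_u1-K_1\bar\vartheta_u\psi,\qquad \psi=K_2\vartheta_u1-K_2\bar\vartheta_u\psi-K_1\bar\vartheta_b\tau.$$

Both functions vanish at infinity, so

$$\sigma_u^2+\tau^2-1=2\psi(Q_u)-2\int_{Q_u}^\infty\psi\psi'\,dk-2\int_{Q_b}^\infty\tau\tau'\,dk.$$

Insert the two equations and note that $2(K_2\vartheta_u1)(Q_u)=t$. The terms containing $K_\ell'(k-q)$ cancel by antisymmetry. Those containing $K_\ell(k-Q_u)$ cancel against terms in $2\psi(Q_u)$. What remains is

$$\begin{aligned}\sigma_u^2+\tau^2=1+t&-4\int\psi(k)K_2(k+Q_u)-4\int\tau(k)K_1(k+Q_u)\\&+2\iint\psi(k)K_2'(k+q)\psi(q)+4\iint\psi(k)K_1'(k+q)\tau(q).\end{aligned}$$

Here the argument of $\psi$ runs over $(Q_u,\infty)$ and that of $\tau$ over $(Q_b,\infty)$. Each of the four integral terms is nonpositive, so $\sigma_u^2+\tau^2\le1+t$.

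For the second inequality, follow the curve $dQ_b/dQ_u=-t(Q_u)$ from $Q_u=0$ to the given point. Along it $Q_b>0$, and at its start $v=t=0$. It suffices to show that $v-t$ has a positive derivative along the curve wherever it vanishes.

Put $t'=2/[\pi(1+Q_u^2)]$. By (A3), $z\ge0$ and $4x\le4K_2(2Q_u)=t'$. At a point where $v=t$, the terms with $r^-$ cancel in $\partial_uv-t\,\partial_bv$, and (C3) gives

$$\frac{d(v-t)}{dQ_u}\ge(1+t)\left[\frac{1+t^2}{1+t}\,\frac2{v_b}+(1-t)\Lambda r^+-t'\right].\tag{D1}$$

At such a point $\Lambda>0$. We show that the bracket is positive in each of three cases.

*Case $Q_u=0$.* By (C4), $\Lambda r^+\ge1>t'$.

*Case $Q_b\le Q_u$.* By (A2), $v_b\le4Q_u$. Since $(1+t^2)/(1+t)\ge2(\sqrt2-1)$, the first term in the bracket is at least $(\sqrt2-1)/Q_u$. This exceeds $1/(\pi Q_u)\ge t'$.

*Case $Q_b>Q_u>0$.* We use the elementary inequalities

$$t\ge Q_ut',\qquad 1-t>t',\qquad \frac{1+t^2}{1+t}\ge\frac{1+t}2.$$

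By (A2), $2/v_b=2t/v_u\ge t\xi_u/Q_u\ge t'\xi_u$. So the first term in the bracket is at least $\frac12(1+t)\xi_ut'$. By (C4) and $\xi_b\ge1$,

$$\Lambda r^+\ge\frac{\xi_b-t\xi_u^2/\xi_b}{\xi_b+\xi_u^2}\ge1-\frac{(1+t)\xi_u^2}{1+\xi_u^2}\ge1-\frac{(1+t)\xi_u}2.$$

The first two terms in the bracket therefore add up to more than $t'$. This proves $v>t$. ∎

### E. The ratio $\zeta$

At $Q_u=0$ we have $r^-=0$. By (C2), (C4) and (A3),

$$\partial_b\ln\zeta=2z-r^+\xi_b/\xi_u\le\frac1\pi-1.$$

Also $\zeta=\frac12$ at $Q_b=0$, and $n=2/|\gamma|$ increases from $0$ to $\infty$ with $Q_b$. Hence $\zeta$ increases strictly from $0$ to $\frac12$ with $|\gamma|$.

Since $\pi n\le4Q_b$, the same bound gives $2\zeta\le e^{-0.17\pi n}$. The inequality $R_1>R_2$ is equivalent to

$$2\zeta+\frac2\pi\arctan(\pi n)<2-\lambda=1.6101\ldots$$

On the ranges $\pi n\le1.4$, $1.4\le\pi n\le3$ and $\pi n\ge3$, the left side is at most $1+0.606$, $0.789+0.796$ and $0.601+1$, respectively. Hence $R_1>R_2$ at every coupling. ∎
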